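\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}{Definition}[section]
\renewcommand{\qedsymbol}{\textbf{qed}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\LG}{\mathbf G}
\newcommand{\LD}{\mathbf D}
\newcommand{\LZ}{\mathbf Z}
\newcommand{\LH}{\mathbf H}
\newcommand{\LL}{\mathbf L}
\newcommand{\LC}{\mathbf C}
\newcommand{\gc}{\boldsymbol\gamma}
\newcommand{\pot}[3]{[#1_{#2}]^{\bullet #3}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spann}{span}

\begin{document}
\title{A Short Proof of the Holonomical Isolation of Webs}
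\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fleischhack determined the parallel transports along a tassel for every
connected reductive linear algebraic structure group. They form an explicit Lie
group, they are all attained on segments that miss the base point, and they can
be prescribed by changing a given connection only near the interior of the
paths. A short proof of this theorem is given in its full generality. The
induction over nested commutators is replaced by a linear argument with sign
changes, and the calculus of isolated sets of paths is replaced by a single
modification of the connection. As a by-product, the exponent occurring in the
theorem may be chosen linear in the number of paths.
\end{abstract}

\section{Introduction}
Smooth paths may meet and separate infinitely often. For this reason graphs do
not suffice once loop quantum gravity is formulated in the smooth category, and
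Baez and Sawin \cite{BS} replaced them by webs, which are finite unions of
so-called tassels. For a compact connected structure group $\LG$ they showed that
the parallel transports along a tassel of $n$ paths form a closed subgroup of
$\LG^n$. Lewandowski and Thiemann \cite{LT} and Spallanzani \cite{Sp} found that
this subgroup is all of $\LG^n$ in the semisimple case. Fleischhack
\cite[Theorem 7.5]{F} then treated all connected reductive linear algebraic
groups, compact or not. He identified the subgroup as a finite product of
partial diagonals, showed that it does not change if a short initial piece of the
tassel is removed, and proved that the remaining segments are holonomically
isolated. His methods entered the proof of the Lewandowski--Thiemann conjecture
\cite{F2}. We know of no other proof of the full theorem.

In this article we reprove that theorem from four short lemmata and the textbook
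structure theory of Lie groups. No result from the articles above is assumed.
There are two simplifications.

The first is algebraic. In \cite{LT,Sp,F} the $n$ components are separated from
each other inductively by commutators. Bounding the length of the resulting words
requires the finiteness of the commutator length, and the bound in \cite{F} is
exponential in $n$. We work instead with one-parameter subgroups $\LL$ that are
inverted by some conjugation. Partial diagonals then act on the abelian group
$\LL^n$ by sign changes, and it only remains to see that certain vectors span
$\R^n$. To our knowledge, this argument has not been used for webs before.

The second is geometric. In \cite{F} isolation is proven for single arcs, passed
to unions of arcs, then to a middle part of the tassel, and finally to the whole
segment. Along the way, the sets of transports over different parameter intervals
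have to be compared. We note first that the transports over \emph{all} intervals
lie in one and the same group. Then nothing is left to compare, and one formula
shows both that each element of this group is attained and that the segment is
isolated. The elementary tools in this part are known. The one-forms localized at
regular points, their use to spell out words, and the adaptation of a smooth
trivialization to the endpoints are due to Baez and Sawin
\cite[Proposition 2]{BS}. Cutting off the connection and compensating for the end
pieces within the group is taken from \cite[Lemma 5.4, Proposition 6.3]{F}. The
Lie algebra argument that confines the transports to the group also appears in
\cite{F}, in a proof partly credited there to \cite{BS}.

The article is arranged as follows. Having fixed the notation, we study products
of partial diagonals. Next we construct one-forms near regular points. In the
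last section we prove the theorem and pass from tassels to webs. The appendix,
which the proof does not use, recovers the numerical bound of \cite{F}.

\section{Preliminaries}
Throughout, $\LG$ is a connected reductive linear algebraic group over $\R$ or
$\C$, with unit $e$ and Lie algebra $\mathfrak g$. As in \cite{F}, it is regarded
as a Lie group and is connected as such. We use the following standard facts on
the underlying real Lie group.
\begin{itemize}
\item[(S1)]
$\LG=\LD\LZ$, where $\LZ\cong\R^k\times U(1)^l$ is the identity component of the
center and $\LD$ is the connected subgroup with the semisimple Lie algebra
$\mathfrak d=[\mathfrak g,\mathfrak g]$. Being linear, $\LD$ has finite center
\cite[Proposition 7.9]{K}.
\item[(S2)]
$\LD=\LC\exp(\mathfrak a)\LC$ with a compact subgroup $\LC$ and an abelian
subalgebra $\mathfrak a$ \cite[Theorems 6.31, 7.39]{K}. The vectors dual to the
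restricted roots span $\mathfrak a$, and each of them is sent to its negative by
some $\Ad_y$ with $y\in\LC$ \cite[Proposition 6.52, Corollary 6.53]{K}.
\item[(S3)]
Every nonzero real semisimple Lie algebra contains a copy of $\mathfrak{su}(2)$
or $\mathfrak{sl}(2,\R)$. It comes from a root in the compact case and from a
restricted root otherwise \cite[Sections IV.6, VI.5]{K}.
\end{itemize}

Let $P$ be a principal $\LG$-bundle over a manifold $M$, and let $\A$ be the set
of its smooth connections. Paths are piecewise smooth and immersive maps
$[0,1]\to M$; their restrictions to subintervals count as paths, too. For a
tuple $\gc=(c_1,\ldots,c_n)$ of paths we write $\gc(I):=\bigcup_i c_i(I)$,
$\im\gc:=\gc([0,1])$ and $\inter\gc:=\gc((0,1))$.

An ultralocal trivialization $\iota$ is a section of $P$, not necessarily
continuous. It turns the parallel transports of $A\in\A$ along $\gc$ into an
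element $h^\iota_A(\gc)\in\LG^n$, and only its values at the endpoints matter for
this. We put $\A^\iota_{\gc}:=\{h^\iota_A(\gc)\mid A\in\A\}$. If $\iota$ is smooth
on an open set containing $\im\gc$, then $A$ is a $\mathfrak g$-valued one-form
there, and $h(s):=h^\iota_A(\gc|_{[a,s]})$ is the solution of
\begin{equation}\label{eq:ode}
 \dot h=h\cdot\bigl(A(\dot c_1),\ldots,A(\dot c_n)\bigr),\qquad
 h(a)=(e,\ldots,e).
\end{equation}
Thus transports over consecutive intervals are multiplied from left to right.

\begin{Definition}[\cite{F}]\label{def:iso}
A tuple $\gc$ of paths is \textbf{holonomically isolated} iff
\begin{enumerate}
\item its paths are injective and none of their endpoints lies in $\inter\gc$;
\item given a closed set $K\subseteq M$ disjoint from $\inter\gc$, a connection
$A\in\A$ and some $\vec g\in\A^\iota_{\gc}$, there is an $A'\in\A$ that equals
$A$ on $K$ and has $h^\iota_{A'}(\gc)=\vec g$.
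\end{enumerate}
\end{Definition}

\section{Products of Partial Diagonals}
For $v\subseteq\{1,\ldots,n\}$ let $1_v\in\R^n$ be the indicator vector of $v$.
For $g\in\LG$ let $g^v\in\LG^n$ have the entry $g$ at the positions in $v$ and
the entry $e$ elsewhere.

\begin{Definition}[\cite{F}]
Let $V=\{v^1,\ldots,v^k\}$ be an ordered set of subsets of $\{1,\ldots,n\}$.
\begin{itemize}
\item
For a subgroup $\LL$ of $\LG$ we put $\LL_v:=\{g^v\mid g\in\LL\}$ and
$\LL_V:=\LL_{v^1}\cdots\LL_{v^k}$. The product $\LL_V\cdots\LL_V$ with $q$ factors
is denoted by $\pot\LL Vq$, whereas $\LL^n$ is the direct power.
\item
$V$ is \textbf{rich} iff its members cover $\{1,\ldots,n\}$ and, for any two
distinct indices, some member contains exactly one of them.
\end{itemize}
\end{Definition}
Note that $\LL_V$ contains every $\LL_v$ with $v\in V$, and that it is a group if
$\LL$ is abelian.

\subsection{Semisimple Groups}
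\begin{Definition}
A vector $X\in\mathfrak d$, and likewise the subgroup $\exp(\R X)$, is called
\textbf{reversible} iff $\Ad_yX=-X$ for some $y\in\LD$.
\end{Definition}

\begin{Lemma}\label{lem:signs}
If $\LL=\exp(\R X)$ is reversible and $V$ is rich, then
$\LL^n\subseteq\pot\LD V{3n}$.
\end{Lemma}
\begin{proof}
Consider the surjective homomorphism
\[
 E:\R^n\longrightarrow\LL^n,\qquad E(a):=(\exp a_1X,\ldots,\exp a_nX).
\]
Let $\sigma_v:\R^n\to\R^n$ change the signs of the coordinates in $v$. Let $F$
consist of all vectors obtained from some $1_v$, $v\in V$, by applying any number
of the maps $\sigma_{v'}$, $v'\in V$.
\begin{itemize}
\item $E(\R a)\subseteq\pot\LD V3$ for all $a\in F$

Let $\Ad_yX=-X$. Conjugation by $y^{v'}$ sends $E(b)$ to $E(\sigma_{v'}b)$ for all
$b\in\R^n$, and $E(\R 1_v)=\LL_v$. Hence $E(\R a)=x\,\LL_v\,x^{-1}$ with $v\in V$
and $x$ in the group $\langle y\rangle_V\subseteq\LD_V$. All three factors lie in
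$\LD_V$.

\item $F$ spans $\R^n$

The span of $F$ is invariant under the maps $\frac12(1\pm\sigma_v)$, $v\in V$,
which are the coordinate projections belonging to $v$ and to its complement. Given
$i$, start from some $1_v$ with $i\in v$. By richness, for each $j\neq i$ one of
these projections keeps coordinate $i$ and kills coordinate $j$. Applying all of
them leaves the $i$-th unit vector.
\end{itemize}
So $F$ contains a basis $a^1,\ldots,a^n$, and
$\LL^n=E(\R a^1)\cdots E(\R a^n)\subseteq\pot\LD V{3n}$.
\end{proof}

\begin{Lemma}\label{lem:euler}
$\LD=\LL_1\cdots\LL_r$ for some $r\geq1$ and reversible subgroups
$\LL_1,\ldots,\LL_r$.
\end{Lemma}
\begin{proof}
\leavevmode
\begin{itemize}
\item The reversible vectors span $\mathfrak d$

Their span is $\Ad$-invariant, hence an ideal. If the complementary ideal were
nonzero, it would contain $\mathfrak{su}(2)$ or $\mathfrak{sl}(2,\R)$ by (S3). In
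both algebras the diagonal matrices are negated by $\exp(\frac\pi2\ad Y)$ with
$Y=\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$. So the complement
would contain a nonzero reversible vector, which is absurd.

\item Factorization

Choose a basis $X_1,\ldots,X_d$ of reversible vectors. By the inverse function
theorem, $\exp(\R X_1)\cdots\exp(\R X_d)$ contains an open neighbourhood $\Omega$
of $e$ in $\LD$. The increasing open sets $\Omega,\Omega\Omega,\ldots$ cover the
connected group $\LD$, so one of them contains the compact group $\LC$. By (S2),
$\exp(\mathfrak a)$ is a finite product of reversible subgroups as well, and
$\LD=\LC\exp(\mathfrak a)\LC$.\qedhere
\end{itemize}
\end{proof}

Call $q\geq1$ \textbf{admissible} for $n$ iff $\pot\LD Vq=\LD^n$ for all rich $V$.
This is the property by which the exponent $q(n)$ is introduced in
\cite[Theorem 4.1]{F}.\footnote{There it is imposed on a covering group of $\LD$,
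which implies it for $\LD$.} Since $\LD^n=(\LL_1)^n\cdots(\LL_r)^n$, the two
lemmata give

\begin{Corollary}\label{cor:adm}
The number $3rn$ is admissible for $n$.
\end{Corollary}
For instance, the Euler angles give $r=3$ for $SU(2)$, and then (S2) gives $r=7$
for $Sl(2,\C)$. From now on, $q(n)$ denotes an \emph{arbitrary} admissible number.

\subsection{Reductive Groups}
\begin{Proposition}\label{prop:group}
For rich $V$, the set $\pot\LG V{q(n)}$ equals $\LD^n\LZ_V$ and is a closed Lie
subgroup of $\LG^n$. Its Lie algebra is
$\mathfrak d^n\oplus(\spann_\R\{1_v\mid v\in V\}\otimes_\R\mathfrak z)$, where
$\mathfrak z$ is that of $\LZ$.
\end{Proposition}
\begin{proof}
We have $\LG_v=\LD_v\LZ_v$, and $\LZ_V$ is a central subgroup of $\LG^n$. Hence
$\pot\LG V{q(n)}=\pot\LD V{q(n)}\,\LZ_V=\LD^n\LZ_V$, which is a group. Next,
$\LZ_V\cong(\R^k)_V\times(U(1)^l)_V$ is the product of a linear subspace and a
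compact set, so it is closed in $\LZ^n$. By (S1), the multiplication
$\LD^n\times\LZ^n\to\LG^n$ is a finite covering, hence a closed map. Thus
$\LD^n\LZ_V$ is closed. Its Lie algebra is the sum of those of $\LD^n$ and of the
$\LZ_v$.
\end{proof}
For complex $\LG$ this Lie algebra is complex, so the subgroup is a complex Lie
subgroup.

\section{Regular Points}
The following notions go back to \cite{BS}.
\begin{Definition}
Let $\gc=(c_1,\ldots,c_n)$ be a tuple of paths.
\begin{itemize}
\item
$\gc$ is \textbf{consistently parametrized} iff $c_i(s)=c_j(s')$ always forces
$s=s'$.
\item
The \textbf{type} of $x\in\im\gc$ is the set $\{i\mid x\in\im c_i\}$.
\item
A point $x\in\im\gc$ is \textbf{regular} iff it is neither an endpoint nor a
point of non-smoothness of any $c_i$, and some neighbourhood of $x$ meets $\im\gc$
in an embedded interval. A parameter $s$ is regular iff all the points $c_i(s)$
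are.
\end{itemize}
\end{Definition}

In this section $\gc$ is consistently parametrized. If $x=c_i(s_0)$ has type $v$
and $J\subseteq(0,1)$ is an open interval around $s_0$, then
\[
 N(x,J):=M\setminus\Bigl(\gc([0,1]\setminus J)\cup\bigcup_{j\notin v}\im c_j\Bigr)
\]
is an open neighbourhood of $x$.

\begin{Lemma}\label{lem:reg}
\leavevmode
\begin{enumerate}
\item The regular parameters are dense in $[0,1]$.
\item If $x=c_i(s_0)$ is regular of type $v$, then all $c_j$ with $j\in v$
coincide near $s_0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
\leavevmode
\begin{enumerate}
\item
The sets $\{s\mid c_i(s)=c_j(s)\}$ are closed, so their boundaries are nowhere
dense. Remove these boundaries and the finitely many parameters of non-smoothness
from $(0,1)$. What remains is open and dense. On an open interval $J$ inside it,
any two paths agree either everywhere or nowhere. So for $s\in J$ the neighbourhood
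$N(c_i(s),J)$ meets $\im\gc$ exactly in the embedded interval $c_i(J)$.
\item
Near $s_0$, each $c_j$ with $j\in v$ is a continuous injection into the embedded
interval through $x$, so it covers a neighbourhood of $x$ in that interval. Thus
$c_i(s)\in\im c_j$ for $s$ near $s_0$, and consistency gives $c_i(s)=c_j(s)$.
\qedhere
\end{enumerate}
\end{proof}

\begin{Lemma}\label{lem:bump}
Let $x=c_i(s_0)$ be regular of type $v$. Let $W$ be an open neighbourhood of $x$,
let $J\subseteq(0,1)$ be an open interval around $s_0$, and let $g\in\LG$.

Then there is a smooth $\mathfrak g$-valued one-form $B$ with compact support in
$W$, such that all $B(\dot c_j(s))$ vanish for $s\notin J$ and the transport
\eqref{eq:ode} of $B$ across $J$ is $g^v$.
\end{Lemma}
\begin{proof}
We may shrink $J$ and $W$. By Lemma \ref{lem:reg}, and since $c_i$ is an immersion
at $s_0$, we may therefore assume that the $c_j$ with $j\in v$ coincide on $J$ and
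that $\varphi(c_i(s))=s$ on $J$ for some smooth $\varphi:W\to\R$. Now intersect $W$
with $N(x,J)$. Then $c_j(s)\in W$ implies $j\in v$, $s\in J$ and
$\varphi(c_j(s))=s$.

Choose $\alpha<s_0<\beta$ with $c_i([\alpha,\beta])\subseteq W$, and a smooth
function $\chi$ with compact support in $W$ that is $1$ on this arc. As $\LG$ is
connected, there is a smooth curve $u:\R\to\LG$ with $u=e$ on $(-\infty,\alpha]$
and $u=g$ on $[\beta,\infty)$. Put $B:=\chi\,\varphi^*(u^{-1}\mathrm du)$. For all
$s$, the value $B(\dot c_j(s))$ is $u(s)^{-1}\dot u(s)$ if $j\in v$, and zero
otherwise. So $u(s)^v$ solves \eqref{eq:ode}.
\end{proof}

\section{Parallel Transports Along Tassels and Webs}
We take the definition of Baez and Sawin in the form used in \cite{F}.
\begin{Definition}\label{def:tassel}
A tuple $T=(c_1,\ldots,c_n)$ of paths is a \textbf{tassel} with base point $p$ iff
\begin{enumerate}
\item some contractible open set $U\subseteq M$ contains $\im T$;
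\item $T$ is consistently parametrized, with $c_i(0)=p$ for all $i$;
\item if two of the paths meet outside $p$, they do so arbitrarily close to $p$;
\item each type of a regular point recurs at regular points arbitrarily close
to $p$;
\item the paths have pairwise different images.
\end{enumerate}
The set of types of regular points, ordered in any way, is denoted by
$V_T$.\footnote{In \cite{F} only the types at regular parameters are collected.
This gives the same set: by Lemma \ref{lem:reg}, the type is constant along a path
near a regular point, and regular parameters are dense.}
\end{Definition}

We can now prove Fleischhack's theorem.

\begin{Theorem}\label{thm:main}
Let $\LG$ be a connected reductive linear algebraic group over $\R$ or $\C$, let
$T$ be a tassel of $n$ paths, and put $V:=V_T$. To each $t\in(0,1]$ there is a
$t'\in(0,t)$ with the following properties for all $\tau\in[0,t']$ and all
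ultralocal trivializations $\iota$:
\begin{itemize}
\item $T|_{[\tau,t]}$ is holonomically isolated;
\item $\A^\iota_{T|_{[\tau,t]}}=\pot\LG V{q(n)}$, and this is a closed Lie subgroup
of $\LG^n$.
\end{itemize}
\end{Theorem}
\begin{proof}
\leavevmode
\begin{itemize}
\item $\LH:=\pot\LG V{q(n)}$ is a closed Lie subgroup

Two different paths $c_i$, $c_j$ differ on a nonempty open set of parameters, hence
at a regular one $s$. The type of $c_i(s)$ then contains $i$, but not $j$. Moreover,
the types at any regular parameter partition $\{1,\ldots,n\}$. So $V$ is rich, and
Proposition \ref{prop:group} applies.

\item Choice of the parameters

Write out the product as $\LH=\LG_{v_1}\cdots\LG_{v_m}$ with $v_k\in V$. For
$\delta\in(0,1]$, the complement of $T([\delta,1])$ is a neighbourhood of $p$. So by
condition 4, every $v\in V$ is the type of a regular point with parameter in
$(0,\delta)$. Going backwards from $t$, we find regular points $x_k$ of type $v_k$
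with parameters $s_k$, and then numbers $t'$ and $a_k$, such that
\[
 0<t'<a_0<s_1<a_1<\cdots<s_m<a_m<t.
\]
Now fix $\tau\in[0,t']$ and $\iota$, and put $\gc:=T|_{[\tau,t]}$.

\item $\iota$ may be assumed smooth on $U$

Since $U$ is contractible, $P$ has a smooth section over $U$. At each of the
finitely many endpoints $x$ of $\gc$, it differs from $\iota$ by some $g_x\in\LG$.
Take smooth curves $u_x:\R\to\LG$ with $u_x(0)=e$ and $u_x(1)=g_x$, and bump
functions $\chi_x$ with disjoint supports and $\chi_x(x)=1$. After multiplication by
$\prod_x u_x\circ\chi_x$, the section agrees with $\iota$ at all endpoints, so it
yields the same transports along $\gc$. We use this section and drop $\iota$ from
the notation.

\item $h_A(T|_{[a,b]})\in\LH$ for all $A\in\A$ and all $[a,b]\subseteq[0,1]$

Let $X(s):=(A(\dot c_1(s)),\ldots,A(\dot c_n(s)))$. If $s$ is regular, paths through
the same point have the same velocity by Lemma \ref{lem:reg}. So $X(s)$ is a sum of
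elements of the Lie algebras of groups $\LG_v$ with $v\in V$, and thus lies in the
Lie algebra of $\LH$. By density and continuity, the same holds throughout every
interval on which $T$ is smooth. Hence the solution of \eqref{eq:ode} stays in $\LH$.

\item Every $\vec g\in\LH$ is attained, with the connection prescribed on $K$

Let $A\in\A$, and let $K$ be closed and disjoint from $\inter\gc=T((\tau,t))$. The
open set $W:=U\setminus K$ contains the compact set $T([a_0,a_m])$. Choose a smooth
function $f$ with compact support in $W$ that is $1$ on $T([a_0,a_m])$. Let $h_-$
and $h_+$ be the transports of $A-fA$ along $T|_{[\tau,a_0]}$ and $T|_{[a_m,t]}$.
Both lie in $\LH$ by the previous step. Hence
\[
 h_-^{-1}\,\vec g\,h_+^{-1}=g_1^{v_1}\cdots g_m^{v_m}
\]
for some $g_k\in\LG$. Let $B_k$ be the form provided by Lemma \ref{lem:bump} for
$x_k$, $W$, $(a_{k-1},a_k)$ and $g_k$, and set
\[
 A':=A-fA+B_1+\cdots+B_m .
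\]
The forms added to $A$ have compact support in $W$. So $A'$ is a smooth connection
on all of $P$ and equals $A$ on $K$. Along the two end pieces the $B_k$ do not
contribute. Along $T|_{[a_{k-1},a_k]}$ the form $A-fA$ vanishes and only $B_k$
contributes. Therefore
\[
 h_{A'}(\gc)=h_-\,g_1^{v_1}\cdots g_m^{v_m}\,h_+=\vec g .
\]
\end{itemize}
The last two steps give $\A_{\gc}=\LH$ (take $K=\varnothing$) and the second
condition in Definition \ref{def:iso}. The first condition holds by consistent
parametrization.
\end{proof}

A web is a finite union of tassels subject to certain separation conditions
\cite{BS,F}. We need just one of them: paths from different tassels meet at most in
common endpoints.

\begin{Corollary}
Let $w=T_1\cup\cdots\cup T_N$ be a web, where $T_j$ has $n_j$ paths. To each
$t\in(0,1]$ there is a $t'\in(0,t)$ such that, for all $\tau\in[0,t']$ and all
$\iota$, the tuple $w|_{[\tau,t]}$ is holonomically isolated and
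\[
 \A^\iota_{w|_{[\tau,t]}}
 =\pot\LG{V_{T_1}}{q(n_1)}\times\cdots\times\pot\LG{V_{T_N}}{q(n_N)} .
\]
This is the full power of $\LG$ iff $\LG$ is semisimple or, for each $j$, the
vectors $1_v$ with $v\in V_{T_j}$ span $\R^{n_j}$.
\end{Corollary}
\begin{proof}
Take the least $t'$ among those of the tassels. The images of the other tassels miss
$\inter T_j$, which gives the first condition of isolation. It also allows us to
modify the connection for one tassel after the other, each time adding the images of
the other tassels to $K$. No step changes the transports arranged earlier. The last
assertion is read off from the Lie algebra in Proposition \ref{prop:group}, as $\LG$
is connected.
\end{proof}

\appendix
\section{The Exponent in Terms of the Commutator Length}
Theorem \ref{thm:main} holds for every admissible $q(n)$, in particular for the least
one. For small $n$, the value given in \cite[Corollary 4.2]{F} can be below $3rn$. To
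make the comparison independent of \cite{F}, we check that this value is admissible,
too. The argument is a quantitative form of \cite[Lemma 5.7]{Sp}.

\begin{Proposition}
If every element of $\LD$ is a product of $\kappa\geq1$ commutators, then
$(1+4\kappa)^{n-2}$ is admissible for every $n\geq2$.
\end{Proposition}
\begin{proof}
Let $V$ be rich. From $[g^S,h^{S'}]=[g,h]^{S\cap S'}$ we get inductively
$\LD_S\subseteq\pot\LD V{(4\kappa)^{k-1}}$ whenever $S$ is an intersection of $k$
members of $V$. Renumber the indices so that the number of members containing $i$ is
nondecreasing in $i$. For $j<i$ some member then contains $i$, but not $j$, since
otherwise $i$ and $j$ would lie in exactly the same members. So for each $i\geq2$ there
is an intersection $S_i$ of $i-1$ members, possibly repeated, with $\min S_i=i$.

A single factor $\LD_V$ realizes any values in the first two components: set the first
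by a member containing $1$, and adjust the second by $S_2\in V$. Elements of
$\LD_{S_3},\ldots,\LD_{S_n}$ then correct the remaining components in turn. This takes
$1+\sum_{i=3}^n(4\kappa)^{i-2}\leq(1+4\kappa)^{n-2}$ factors $\LD_V$.
\end{proof}

\end{document}
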